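\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tail}{tail}

\begin{document}

\begin{frontmatter}

\title{Optimally Sparse Frames are Shearlet-Like}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Curvelets, contourlets and shearlets approximate cartoon-like images at the rate $N^{-2}$, up to logarithmic factors, and all of them are built on parabolic scaling. It has been believed that this structure is necessary.

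We prove that it is. If the coefficients of cartoon-like images in an arbitrary frame decay at the optimal rate, then the compactly supported shearlets of scale $j$ have, on average, frame coefficients whose $\ell^1$ norm is at most a power of $j$. The exponent $1$ is sharp. Thus, up to a vanishing fraction of its energy, the cross-Gramian of the two systems has only polylogarithmically many entries in each row and column. This last conclusion is already forced by optimal sparsity for discs. A weaker one holds for stable approximation from any dictionary of polynomial size.
\end{abstract}

\end{frontmatter}

\section{Introduction}

The systems that were designed to overcome the poor treatment of edges by wavelets look remarkably alike. Curvelets \cite{CD04}, contourlets \cite{DV05}, band-limited shearlets \cite{GL07} and compactly supported shearlets \cite{KL11} come from different constructions. Yet at scale $j$ each consists of wave packets of width $2^{-j}$ and length $2^{-j/2}$ in about $2^{j/2}$ orientations, and each approximates cartoon-like images at an almost optimal rate.

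These results show that parabolic scaling is sufficient for optimal sparsity. Necessity is a question of a different kind, because the elements of a general frame have no scale, position or orientation. Grohs and Kutyniok \cite[Section 1.2]{GK14} observe that all known optimal systems follow a parabolic scaling law, and write that ``it is strongly believed that this is necessary''. Experiments point the same way: codes trained to be sparse on natural images develop localized, oriented, band-pass elements \cite{OF96,BS97}.

\medskip

In this paper we prove a converse to the sparsity theorem of Kutyniok and Lim \cite{KL11}. We assume nothing about a frame except that it is optimally sparse, and we show that, scale by scale, it is a sparse recombination of shearlets up to a negligible error.

\subsection{The Image Model: Cartoon-Like Images}

We use the model of \cite{CD04,KL11}. Fix $\nu>0$ and $0<\rho_0<1$.

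\begin{definition}
The class $STAR^2(\nu)$ consists of those $B\subset[0,1]^2$ that can be translated to a set $\{|x|\le\rho(\vartheta)\}$ in polar coordinates, where $\rho$ is a periodic $C^2$ function with $0\le\rho\le\rho_0$ and $|\rho''|\le\nu$. The class $\cE^2(\nu)$ consists of the functions $f_0+f_1\chi_B$, where $B\in STAR^2(\nu)$ and $f_0,f_1$ are supported in $[0,1]^2$ with $C^2$ norm at most $1$.
\end{definition}

\subsection{Optimal Sparsity of a Frame}

Let $\Sigma=(\sigma_i)_{i\in\N}$ be a frame for $L^2(\R^2)$, scaled to have upper frame bound $1$, and put $\theta(f)=(\ip{f}{\sigma_i})_i$. For $x\in\ell^2$, let $\tail_N(x)$ be the sum of the squared moduli of all but the $\lfloor N\rfloor$ largest entries of $x$.

\begin{definition}\label{def:opt}
The frame $\Sigma$ is \emph{optimally sparse} for a class $\mathcal F$, with exponent $\beta\ge0$, if
\[
\sup_{f\in\mathcal F}\tail_N(\theta(f))\le C\cdot N^{-2}(\log N)^\beta\qquad\text{for all }N\ge2 .
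\]
\end{definition}

This is the estimate proved in \cite{CD04,GL07,KL11} for $\mathcal F=\cE^2(\nu)$ and $\beta=3$. It implies the same bound for the squared error of reconstruction from the $N$ largest coefficients, and for a Riesz basis the two bounds are equivalent.

\subsection{Shearlet Systems and the Cross-Gramian}

Fix a sampling constant $c>0$. For $g\in L^2(\R^2)$, $j\ge0$, $k\in\Z$ and $m\in\Z^2$ put
\[
g_{j,k,m}=2^{3j/4}g(S_kA_{2^j}\cdot-cm),\qquad
S_k=\begin{pmatrix}1&k\\0&1\end{pmatrix},\quad
A_{2^j}=\begin{pmatrix}2^j&0\\0&2^{j/2}\end{pmatrix}.
\]
Let $\psi\ne0$ be a real, compactly supported $C^2$ function with
\begin{equation}\label{eq:moments}
\int\psi(x_1,x_2)\,dx_1=\int x_1\psi(x_1,x_2)\,dx_1=0\qquad\text{for all }x_2 .
\end{equation}
The shearlets of scale $j$ are the functions $\psi_{j,k,m}$ with $|k|\le\lceil2^{j/2}\rceil$, together with the functions obtained in the same way from a second generator $\tilde\psi$, with the roles of $x_1$ and $x_2$ exchanged. All real generators satisfying the hypotheses of \cite[Theorem 1.3]{KL11} are admissible here. We do not need the shearlets to form a frame.

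Cartoon-like images say nothing about $\Sigma$ outside the unit square. We therefore fix a closed square $Q\subset(0,1)^2$ and denote by $(\psi_\lambda)_{\lambda\in\Lambda_j}$ the shearlets of scale $j$, of both kinds, that are supported in $Q$. Our object of study is the \emph{cross-Gramian}
\[
G_j=\big(\ip{\psi_\lambda}{\sigma_i}\big)_{i\in\N,\ \lambda\in\Lambda_j}.
\]
By the frame inequality each column has $\ell^2$ norm comparable to $1$. Hence, for large $j$, the Hilbert--Schmidt norm satisfies $\|G_j\|_{HS}^2\asymp|\Lambda_j|\asymp2^{2j}$.

\subsection{Necessity of the Shearlet Structure}

Our main result says that the columns of $G_j$ are, on average, almost bounded in $\ell^1$.

\begin{theorem}\label{theo:main}
Let $\Sigma$ be any frame that is optimally sparse for $\cE^2(\nu)$ with exponent $\beta$, and put $\gamma=2+\beta/3$. Then there is a constant $C$ such that, for all large $j$,
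\[
\frac1{|\Lambda_j|}\sum_{\lambda\in\Lambda_j}\sum_{i\in\N}|\ip{\psi_\lambda}{\sigma_i}|\le C\cdot j^{\gamma}.
\]
\end{theorem}

\begin{corollary}\label{coro:main}
Under the same hypotheses, the following hold for all large $j$ and all $K\ge1$.
\begin{itemize}
\item[(i)] $G_j=G'+G''$, where $G'$ has at most $CK$ nonzero entries in each row and each column, and $\|G''\|_{HS}^2\le Cj^\gamma K^{-1/2}\|G_j\|_{HS}^2$.
\item[(ii)] Let $I_j$ be the set of $i$ with $|\ip{\psi_\lambda}{\sigma_i}|>j^{-\gamma-1}$ for some $\lambda\in\Lambda_j$. Then $|I_j|\ge2^{2j}/C$, and the rows outside $I_j$ carry a fraction $O(1/j)$ of $\|G_j\|_{HS}^2$. If $i\in I_j$ and $|\sigma_i|\le C|P|^{-1/2}\chi_P$ for a rectangle $P$, then the sides of $P$ are $2^{-j}$ and $2^{-j/2}$ up to a factor $O(j^{2\gamma+2})$.
\item[(iii)] Let $G$ be $G_j$ or $G_j^*$, and let $x$ be a random vector in its domain with $\E|\ip xv|^2\le2^{-2j}\|v\|_2^2$ for all $v$. Then, for all $N\in\N$,
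\[
\E\tail_{CKN}(Gx)\le CK\,\E\tail_N(x)+Cj^\gamma K^{-1/2}.
\]
\end{itemize}
\end{corollary}

Part (i) is the sense in which $\Sigma$ is a sparse recombination of shearlets. Part (ii) recovers the law $\text{width}\approx\text{length}^2$ for frames whose elements have a width and a length. Part (iii) transfers sparsity in both directions. Indeed, $G_j$ maps the coefficients of a shearlet sum to its frame coefficients, and if $\Sigma$ is a Parseval frame, then $G_j^*$ maps $\theta(g)$ to the shearlet coefficients of $g$. The condition on $x$ holds, up to a constant, for a randomly placed copy of any normalized image feature of frequency about $2^j$ (see Section~\ref{subsec:coro}). So an optimally sparse Parseval frame cannot compress such features substantially better than shearlets do, whether or not they are edges.

Neither the exponent $1$ nor the averaging in Theorem~\ref{theo:main} can be improved upon.

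\begin{proposition}\label{prop:sharp}
Suppose that the shearlets belong to a frame as in \cite[Theorem 1.3]{KL11}, and let $0<q<1$. There is a frame that is optimally sparse for $\cE^2(\nu)$ and satisfies, for all large $j$,
\[
\frac1{|\Lambda_j|}\sum_{\lambda\in\Lambda_j}\sum_i|\ip{\psi_\lambda}{\sigma_i}|^q\ge\frac{2^{(1-q)j}}{Cj^2}
\quad\text{and}\quad
\sup_i\sum_{\lambda\in\Lambda_j}|\ip{\psi_\lambda}{\sigma_i}|\ge\frac{2^j}{Cj^2}.
\]
\end{proposition}

One might suspect that Theorem~\ref{theo:main} only reflects the richness of the model, since a $C^2$ edge can carry many bumps of parabolic shape. In fact a three-parameter family of images suffices. Fix $r_0>0$, and let $\mathcal D$ be the class of indicator functions of discs with radius in $[r_0,3r_0]$ and center within distance $3r_0$ of $Q$. For small $r_0$, a fixed multiple of $\mathcal D$ is contained in $\cE^2(\nu)$.

\begin{theorem}\label{theo:discs}
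Let $\Sigma$ be any frame that is optimally sparse for $\mathcal D$ with exponent $\beta$. If $\tau_j>0$ and $\tau_jj^\beta\to0$, then
\[
\frac1{|\Lambda_j|}\sum_{\lambda\in\Lambda_j}\sum_i\min\big(|\ip{\psi_\lambda}{\sigma_i}|,\tau_j\big)^2\longrightarrow0\qquad\text{as }j\to\infty .
\]
\end{theorem}

Thus $G_j$ again differs, by a vanishing fraction of its energy, from a matrix with $O(\tau_j^{-2})$ nonzero entries in each row and column.

Our last result concerns arbitrary dictionaries and arbitrary rules for choosing the coefficients. Write $\|g\|_{(j)}^2=\sum_{\lambda\in\Lambda_j}|\ip g{\psi_\lambda}|^2$.

\begin{theorem}\label{theo:dict}
There is $c_1>0$ such that the following holds for all large $j$, all $0<\kappa\le1$ and all $d_1,\dots,d_M\in L^2(\R^2)$ with $M\ge2$. Let $I_\kappa$ be the set of $i$ with $\max_{\lambda\in\Lambda_j}|\ip{d_i}{\psi_\lambda}|>\kappa\|d_i\|_{(j)}$. Then there exists $f\in\cE^2(\nu)$ such that $\|f-\sum_i\alpha_id_i\|_2\le c_12^{-j/2}$ implies
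\[
\sum_{i\in I_\kappa}|\alpha_i|\,\|d_i\|_{(j)}+\kappa^{3/4}\sum_{i\notin I_\kappa}|\alpha_i|\,\|d_i\|_{(j)}\ge\frac{c_12^{-j/4}}{\log M}.
\]
\end{theorem}

To read this, ignore powers of $j$ and let $M=2^{O(j)}$. At the optimal rate, the accuracy $2^{-j/2}$ is reached with $2^{j/2}$ terms. Call the expansion stable if $\sum|\alpha_i|^2\|d_i\|_{(j)}^2\lesssim2^{-j}$, which is the energy of an edge at scale $j$. Its cost $\sum|\alpha_i|\|d_i\|_{(j)}$ is then at most $2^{-j/4}$. Taking for $\kappa$ a suitable negative power of $j$, we find that a share $j^{-O(1)}$ of the cost must fall on atoms whose normalized correlation with a single shearlet is $j^{-O(1)}$. Some stability is needed: adding one huge function to every atom, and adjoining it to the dictionary, hides the atoms at the price of one extra term.

\subsection{Prior Work and Our Contribution}

The optimality theorems \cite{CD04,DV05,GL07,KL11} each treat one construction. Kutyniok \cite{Kut11} showed that two tight frames have the same $\ell^p$ sparsity, $p\le1$, if all rows and columns of their cross-Gramian are uniformly bounded in $\ell^p$, and remarked that this condition is far from necessary. Grohs and Kutyniok \cite{GK14} proved such bounds for systems of parabolic molecules, and Voigtlaender and Pein \cite{VP17} obtained synthesis sparsity for shearlets. All of these results start from parabolic structure and deduce sparsity.

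In the other direction, Donoho \cite{Don01} proved that the rate $N^{-2}$ cannot be beaten by a power of $N$ under polynomial depth search. His work was motivated by the experiments of \cite{OF96}, but his bound concerns the rate and does not determine the atoms. Sch\"afer \cite{Sch16} showed that the parabolic value $\alpha=1/2$ is the best one within the family of $\alpha$-curvelets and related molecules.

\medskip

Our contribution is a structure theorem for all optimally sparse frames. To our knowledge it is the first one. It shows that an averaged form of the condition in \cite{Kut11} is necessary, and it identifies the exact exponent. We do not claim that the averaged condition is sufficient, and we have not optimized the powers of $j$.

Several ingredients are borrowed. Placing parabolic bumps with arbitrary signs along an edge is Donoho's hypercube argument \cite{Don01}. We add a randomization of the edge itself, which separates individual shearlets, and a level set decomposition, which reaches smooth generators. The proof for discs uses the angular decomposition of \cite{SSS91}, a bilinear $L^2$ estimate of Klainerman--Machedon type \cite{KM93}, and the Whitney decomposition of \cite{TVV98}. It follows the pattern of refined Strichartz inequalities such as \cite{Ram12}. We prove the versions we need.

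\subsection{Outline}

Section~\ref{sec:arch} reduces Theorem~\ref{theo:main} to two propositions, which are proved in Sections~\ref{sec:gen} and~\ref{sec:edges}. Section~\ref{sec:edges} also proves Theorem~\ref{theo:dict}. Section~\ref{sec:discs} treats discs. Corollary~\ref{coro:main} and Proposition~\ref{prop:sharp} are proved in Section~\ref{sec:cons}.

\section{Architecture of the Proof of Theorem \ref{theo:main}}\label{sec:arch}

\subsection{General Organization}

Throughout, $j$ is large and $n=2^{j/2}$, so that $|\Lambda_j|\asymp n^4$. Constants $C$ may change from line to line. They never depend on $j$, on $i$, or on the exponent $p\in(2/3,1]$ used below. We put
\[
\cM_p=\sup_{f\in\cE^2(\nu)}\sum_i|\ip f{\sigma_i}|^p .
\]
Exchanging the coordinates preserves $\cE^2(\nu)$ and exchanges the two kinds of shearlets. In the proofs of Theorems~\ref{theo:main} and~\ref{theo:discs} we may therefore assume that $\Lambda_j$ contains only indices of the first kind. We write $\lambda=(k,m)\in\Z^3$ and $g_\lambda=g_{j,k,m}$ for any generator $g$. In the coordinates $y=(n^2x_1,nx_2)$,
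\begin{equation}\label{eq:coord}
g_\lambda=n^{3/2}g\big(y_1-\ell_\lambda(y_2),\,y_2-cm_2\big),\qquad \ell_\lambda(y_2)=cm_1-ky_2 .
\end{equation}
So an index consists of a \emph{line} $y_1=\ell_\lambda(y_2)$ and a \emph{height} $cm_2$.

\subsection{Edge Generators and Their Frame Coefficients}

The hypothesis on $\Sigma$ gives information only about functions with jumps. We therefore first replace $\psi$ by generators that describe a deformation of an edge. For $R\ge1$ let $\cB_R$ be the set of real $\varphi\in C_c^2(-R,R)$ with $\|\varphi\|_{C^2}\le R$, and put
\[
D_\varphi=\chi_{\{x_1<\varphi(x_2)\}}-\chi_{\{x_1<0\}} .
\]

\begin{proposition}\label{prop:gen}
There are $R\ge1$, a finite signed measure $\mu$ and a measurable family of functions $\eta^\omega$ such that $\psi$ is supported in $(-R,R)^2$, $\psi=\int\eta^\omega\,d\mu(\omega)$ in $L^2$, and each $\eta=\eta^\omega$ has the following properties.
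\begin{itemize}
\item[(i)] $\eta$ is a sum of eight functions $\pm D_\varphi$ with $\varphi\in\cB_R$.
\item[(ii)] $\sum_{\lambda\in\Z^3}|\ip g{\eta_\lambda}|^2\le R\|g\|_2^2$ for every $j$ and every $g\in L^2(\R^2)$.
\end{itemize}
\end{proposition}

By Minkowski's inequality, (ii) also holds for $\psi$, with another constant. In particular, the rows of $G_j$ are uniformly bounded in $\ell^2$.

The central estimate bounds the largest entries in all rows at once.

\begin{proposition}\label{prop:rows}
Let $\eta$ satisfy (i) above, and let $s\ge1$. For any sets $E_i\subset\Lambda_j$ with $|E_i|\le s$,
\[
\sum_i\sum_{\lambda\in E_i}|\ip{\eta_\lambda}{\sigma_i}|^p\le C\cdot\cM_p\cdot s^{(2-p)/8}\,n^{3+3p/2}.
\]
The constant depends only on $R$, $c$, $\psi$, $Q$ and the class $\cE^2(\nu)$.
\end{proposition}

\subsection{Proof of Theorem \ref{theo:main}}

Fix $\eta=\eta^\omega$. Let $a^*_{i,1}\ge a^*_{i,2}\ge\dots$ be the numbers $|\ip{\eta_\lambda}{\sigma_i}|$, $\lambda\in\Lambda_j$, in decreasing order and followed by zeros. Since $\|\sigma_i\|_2\le1$, Proposition~\ref{prop:gen}(ii) gives $a^*_{i,s}\le Cs^{-1/2}$. Proposition~\ref{prop:rows} then yields
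\[
\sum_i\sum_{s\le r<2s}a^*_{i,r}\le Cs^{-(1-p)/2}\sum_i\sum_{r<2s}(a^*_{i,r})^p\le C\cM_p\,s^{(3p-2)/8}\,n^{3+3p/2}.
\]
We sum over the $O(j)$ dyadic values $s\le|\Lambda_j|\le Cn^4$ and integrate with respect to $|\mu|$. This gives
\begin{equation}\label{eq:general}
\sum_{\lambda\in\Lambda_j}\sum_i|\ip{\psi_\lambda}{\sigma_i}|\le C\cdot j\cdot\cM_p\cdot n^{3p-2}\cdot n^4 .
\end{equation}

By Definition~\ref{def:opt}, the $N$th largest coefficient of any $f\in\cE^2(\nu)$ is at most $CN^{-3/2}(\log2N)^{\beta/2}$. Comparison with an integral gives
\[
\cM_p\le C(3p-2)^{-1-\beta p/2}.
\]
Choose $p=2/3+1/j$. Then $\cM_p\le Cj^{1+\beta/3}$ and $n^{3p-2}=2^{3/2}$, and the theorem follows from \eqref{eq:general}. \qed

\medskip

Estimate \eqref{eq:general} also covers frames that only attain the rate $N^{-2+\eps}$ for every $\eps>0$. For these, $\cM_p<\infty$ for all $p>2/3$, and the theorem holds with $2^{o(j)}$ in place of $j^\gamma$.

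\section{Analysis of the Edge Generators}\label{sec:gen}

In this section we prove Proposition~\ref{prop:gen}.

\smallskip\noindent{\bf Step 1: Differences.}
Put $\Psi(x)=\int_{-\infty}^{x_1}(x_1-v)\psi(v,x_2)\,dv$. By \eqref{eq:moments}, the functions $\Psi$, $\partial_1\Psi$ and $\partial_1^2\Psi=\psi$ are $C^2$ and supported in a square $[-R_0,R_0]^2$. With $\Delta_hg=g-g(\cdot-(h,0))$ we have
\[
\partial_1g=\int_0^1\Delta_h\partial_1g\,dh+\Delta_1g .
\]
Applying this twice gives
\begin{equation}\label{eq:diff}
\psi=\int_0^1\!\!\int_0^1\Delta_h\Delta_{h'}\psi\,dh\,dh'+2\int_0^1\Delta_h\Delta_1\partial_1\Psi\,dh+\Delta_1\Delta_1\Psi .
\end{equation}

\smallskip\noindent{\bf Step 2: Level sets.}
Let $g$ be one of $\psi$, $\partial_1\Psi$, $\Psi$. Choose $\eps>0$ with $\eps\|\partial_1g\|_\infty\le1/2$ and put $F=x_1+\eps g$. By the implicit function theorem, $\{F<b\}=\{x_1<\varphi_b(x_2)\}$, where the $C^2$ norms of $\varphi_b$ are bounded for $|b|\le R_0$. Moreover $\varphi_b(x_2)=b$ whenever $|b|\ge R_0$ or $|x_2|\ge R_0$. Hence
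\[
-\eps g=x_1-F=\int_{-R_0}^{R_0}\big(\chi_{\{x_1<\varphi_b(x_2)\}}-\chi_{\{x_1<b\}}\big)\,db .
\]
Inserting this into \eqref{eq:diff} represents $\psi$ as an integral, against a finite signed measure, of the functions
\[
\eta=\Delta_h\Delta_{h'}\big(\chi_{\{x_1<\varphi_b(x_2)\}}-\chi_{\{x_1<b\}}\big),\qquad h,h'\in[0,1],\ |b|\le R_0 .
\]
These are uniformly bounded and supported in a fixed compact set, so the representation holds in $L^2$.

Fix a real $\zeta\in C_c^\infty(\R)$ equal to $1$ on $[-R_0,R_0]$. Expanding the differences, we see that $\eta$ is a signed sum of the four functions $D_{\zeta\cdot(\varphi_b+v)}-D_{\zeta\cdot(b+v)}$ with $v\in\{0,h,h',h+h'\}$. This proves (i) for large $R$.

\smallskip\noindent{\bf Step 3: The Bessel bound.}
The univariate function $u=\Delta_h\Delta_{h'}\chi_{(-\infty,0)}$ is bounded by $1$, is supported in $[0,2]$, and has integral zero. The generator $\eta$ is the difference of two functions of the form
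\[
g(x)=\zeta(x_2)\,u\big(x_1-\varphi(x_2)\big),\qquad\|\varphi\|_{C^2}\le C,
\]
namely those with $\varphi=\varphi_b$ and $\varphi=b$. It suffices to prove (ii) for such $g$. By \eqref{eq:coord},
\[
\ip{g_{j,k,m}}{g_{j,k',m'}}=\int Z(y)\,\Theta(\Phi(y))\,dy,
\]
where $Z(y)=\zeta(y-cm_2)\zeta(y-cm_2')$, $\Theta(v)=\int u(y)u(y+v)\,dy$ and
\[
\Phi(y)=(k'-k)y+c(m_1-m_1')+\varphi(y-cm_2)-\varphi(y-cm_2').
\]
The function $\Theta$ is bounded, even, supported in $[-2,2]$, and has integral zero. So it annihilates affine functions.

Put $K=|k-k'|$. For fixed $k,m,k'$, the inner product is bounded, and it vanishes for all but $C(1+K)$ values of $m'$. For $K$ larger than a constant we have $|\Phi'|\asymp K$ and $|\Phi''|\le C$. The substitution $v=\Phi(y)$ turns the inner product into $\pm\int\Theta H$, where
\[
H=\frac Z{\Phi'}\circ\Phi^{-1},\qquad H'=\Big(\frac{Z'}{(\Phi')^2}-\frac{Z\Phi''}{(\Phi')^3}\Big)\circ\Phi^{-1}.
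\]
As $v$ runs through $[-2,2]$, $y$ runs through an interval of length $O(1/K)$. Hence $H'$ is constant on $[-2,2]$ up to $O(K^{-3})$, and the inner product is $O(K^{-3})$. The Gram matrix of $(g_\lambda)_\lambda$ thus has absolute row sums at most $C\sum_{K\ge0}(1+K)^{-2}$. Schur's test gives (ii). \qed

\section{Analysis of Frame Coefficients associated with Random Edges}\label{sec:edges}

\subsection{Edges through Prescribed Shearlets}

We first check that the model contains all short $C^2$ perturbations of a line.

\begin{lemma}\label{lem:edge}
Let $C_0>0$. There is $c_0>0$ such that the following holds for all small $\delta>0$. Let $L$ be an affine function with $|L'|\le2$, and suppose that $z=(L(z_2),z_2)$ is within distance $5\delta$ of $Q$. Then to each real $e\in C_c^2(z_2-\delta,z_2+\delta)$ with $|e''|\le C_0$ we can assign $f^e\in\cE^2(\nu)$ such that, almost everywhere,
\[
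f^e-f^0=c_0\big(\chi_{\{x_1<L(x_2)+e(x_2)\}}-\chi_{\{x_1<L(x_2)\}}\big).
\]
\end{lemma}

\begin{proof}
Fix a smooth convex body $\Omega$ with $[-2,0]\times[-2,2]\subset\Omega\subset\{x_1\le0\}$. The function $\tilde e(v)=\delta^{-1}e(z_2+\delta v)$ is supported in $(-1,1)$ and has $C^2$ norm $O(C_0\delta)$. Let $\Omega^e$ arise from $\Omega$ by replacing the boundary segment $\{0\}\times[-1,1]$ with the graph $x_1=\tilde e(x_2)$.

For small $\delta$, the rays from $(-1,0)$ are uniformly transversal to the boundary of the sheared set $S_{L'}\Omega^e$. This set is therefore star-shaped, with a radius function whose $C^2$ norm is bounded by an absolute constant. The radius function of $B=z+\delta S_{L'}\Omega^e$ has $C^2$ norm $O(\delta)$, so $B\in STAR^2(\nu)$ for small $\delta$. Take $f^e=f_1\chi_B$, where $f_1$ is a fixed admissible function that equals a constant $c_0>0$ on a neighborhood of $Q$.
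\end{proof}

We now organize the indices into tubes. Fix $w\in c\N$ with $w\ge2R$, and a small $\delta$ to be specified. Let $t$ be an integer with
\[
1\le t\le t_{\max}:=\lfloor\delta n/(4w)\rfloor .
\]
Split the set $c\Z$ of heights into residue classes modulo $w$, and cut each class into \emph{blocks}
\[
J=\{h_J,h_J+w,\dots,h_J+(t-1)w\}.
\]
Distribute the blocks of each class cyclically among four \emph{families}. There are $4w/c$ families, and in each the points $h_J$ form a progression with step $4tw$. Also partition $\R$ into half-open \emph{windows} of length $\delta n$.

A tube is specified by a family, a window $W$, and a \emph{base line}
\[
\ell_0(y_2)=ct^2b-ta\,y_2,\qquad(a,b)\in\Z^2 .
\]
Its blocks are the blocks $J$ of the family with $h_J\in W$. For each of them, let $\cL_J$ be the set of lines $\ell(y_2)=cm_1-ky_2$ with
\[
0\le k-ta<t\qquad\text{and}\qquad0\le\ell(h_J)-\ell_0(h_J)<ct^2 .
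\]
There are exactly $t^3$ such lines. The \emph{tube} $\cT$ consists of the indices whose height lies in one of its blocks $J$ and whose line lies in $\cL_J$. The tubes partition $\Z^3$.

A \emph{path} $\Gamma\subset\cT$ is obtained by choosing one line $\ell_J\in\cL_J$ for each block, and taking the $t$ indices with line $\ell_J$ and height in $J$. Every path has $|\Gamma|\asymp n$. For a \emph{random path} the lines are chosen uniformly and independently. Then
\begin{equation}\label{eq:prob}
\mathbb P(\lambda\in\Gamma)=t^{-3}\qquad\text{for all }\lambda\in\cT .
\end{equation}

\begin{lemma}\label{lem:path}
If $\delta$ is small enough, depending only on the data listed in Proposition~\ref{prop:rows}, the following hold for all large $j$ and all $t\le t_{\max}$.
\begin{itemize}
\item[(i)] At most $C(n/t)^3$ tubes meet $\Lambda_j$, and at least one is contained in $\Lambda_j$.
\item[(ii)] Let $\Gamma$ be a path in a tube that meets $\Lambda_j$, and let $\varphi\in\cB_R$. There are $f_{\Gamma'}\in\cE^2(\nu)$, one for each $\Gamma'\subset\Gamma$, such that
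\[
f_{\Gamma'}-f_\emptyset=c_0n^{-3/2}\sum_{\lambda\in\Gamma'}(D_\varphi)_\lambda .
\]
\end{itemize}
\end{lemma}

\begin{proof}
For $\ell\in\cL_J$ and $|y_2-h_J|\le2tw$ we have
\begin{equation}\label{eq:close}
|\ell-\ell_0|\le3wt^2\le\delta^2n^2\qquad\text{and}\qquad|\ell'-\ell_0'|\le t .
\end{equation}
Such $y_2$ are within $\delta n$ of the center of $W$. Let $z$ be the point of the base line at that center, expressed in $x$-coordinates. If the tube meets $\Lambda_j$, then $|ta|\le2n$, so the base line has slope at most $2$ in $x$-coordinates. By \eqref{eq:close}, $z$ is then within $5\delta$ of $Q$. This leaves $O(1)$ families and windows, $O(n/t)$ values of $a$, and for each of these $O(n^2/t^2)$ values of $b$. If we take $a=0$ and $z$ as close as possible to the center of $Q$, the tube lies in $\Lambda_j$ for small $\delta$. This proves (i).

For (ii), fix $\zeta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and put
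\[
e(y_2)=\sum_J\zeta\Big(\frac{y_2-h_J}{tw}\Big)(\ell_J-\ell_0)(y_2)+\sum_{(k,m)\in\Gamma'}\varphi(y_2-cm_2).
\]
Within each sum the terms have disjoint supports. By \eqref{eq:close}, $|e''|\le C_0$, where $C_0$ is $R$ plus an absolute constant. In particular $C_0$ does not depend on $\delta$, $t$ or $j$. In $x$-coordinates the perturbation is $n^{-2}e(nx_2)$. It obeys the same bound on its second derivative and is supported within $\delta$ of $z_2$. Let $f_{\Gamma'}$ be the image provided by Lemma~\ref{lem:edge}.

For $\lambda=(k,m)\in\Gamma$ and $|y_2-cm_2|<R$, the edge $\ell_0+e$ equals $\ell_\lambda+\varphi(\cdot-cm_2)$ if $\lambda\in\Gamma'$, and equals $\ell_\lambda$ otherwise. At all other heights it does not depend on $\Gamma'$. The formula in (ii) now follows from \eqref{eq:coord}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rows}}

Write $a_{i\lambda}=\ip{\eta_\lambda}{\sigma_i}$. Assume first that $s\le t_{\max}^4$, and take $t=\lceil s^{1/4}\rceil$. Fix a tube $\cT$ that meets $\Lambda_j$.

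\smallskip\noindent{\bf Claim 1.} Every path $\Gamma\subset\cT$ satisfies
\[
\sum_i\Big(\sum_{\lambda\in\Gamma}|a_{i\lambda}|^2\Big)^{p/2}\le C\cM_p\,n^{3p/2}.
\]

Let $\eps_\lambda=\pm1$ be signs. Apply Lemma~\ref{lem:path}(ii) to the set $\{\eps_\lambda=1\}$ and to its complement in $\Gamma$, for each of the eight functions $D_\varphi$ in $\eta$. This shows that $\sum_{\lambda\in\Gamma}\eps_\lambda\eta_\lambda$ is $c_0^{-1}n^{3/2}$ times a signed sum of sixteen cartoon-like images. Since $p\le1$,
\[
\sum_i\Big|\sum_{\lambda\in\Gamma}\eps_\lambda a_{i\lambda}\Big|^p\le C\cM_p\,n^{3p/2}.
\]
Averaging over the signs and using Khintchine's inequality proves the claim.

\smallskip\noindent{\bf Claim 2.} For a random path $\Gamma\subset\cT$ and every $i$,
\[
\E\Big(\sum_{\lambda\in\Gamma}|a_{i\lambda}|^2\Big)^{p/2}\ge(2t)^{p/2-1}\,t^{-3}\sum_{\lambda\in E_i\cap\cT}|a_{i\lambda}|^p .
\]

Put $Z=|E_i\cap\Gamma|$. By H\"older's inequality,
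\[
\Big(\sum_{\lambda\in\Gamma}|a_{i\lambda}|^2\Big)^{p/2}\ge\sum_{\lambda\in E_i\cap\Gamma}Z^{p/2-1}|a_{i\lambda}|^p .
\]
Fix $\lambda\in E_i\cap\cT$ and condition on $\lambda\in\Gamma$. The block of $\lambda$ contributes at most $t$ to $Z$. The other blocks are independent of the conditioning, so by \eqref{eq:prob} they contribute at most $|E_i|t^{-3}\le t$ in expectation. Jensen's inequality gives
\[
\E\big[Z^{p/2-1}\mid\lambda\in\Gamma\big]\ge(2t)^{p/2-1}.
\]
The claim follows from another use of \eqref{eq:prob}.

\smallskip
The two claims give
\[
\sum_i\sum_{\lambda\in E_i\cap\cT}|a_{i\lambda}|^p\le C\cM_p\,t^{4-p/2}n^{3p/2}.
\]
Summing over the $C(n/t)^3$ tubes yields the bound $C\cM_p\,t^{1-p/2}n^{3+3p/2}$, as required. If $s>t_{\max}^4$, we use that $|\Lambda_j|\le Ct_{\max}^4$, and split each $E_i$ into a bounded number of sets of size at most $t_{\max}^4$. \qed

\subsection{Proof of Theorem \ref{theo:dict}}

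By Proposition~\ref{prop:gen} we have $\int\ip{\eta^\omega}\psi\,d\mu=\|\psi\|_2^2\ne0$. So there is $\varphi\in\cB_R$ with $\ip{D_\varphi}\psi\neq0$. Take
\[
t=\min\big(\lceil\kappa^{-1/2}\rceil,\,t_{\max}\big).
\]
Let $\Gamma$ be a random path in a tube contained in $\Lambda_j$, and let $\eps_\lambda$ be independent random signs. Put
\[
f=f_{\{\lambda\in\Gamma:\,\eps_\lambda=1\}},\qquad Y=\sum_{\lambda\in\Gamma}\eps_\lambda\psi_\lambda .
\]
The $\psi_\lambda$ in this sum have disjoint supports, so $\|Y\|_2\le Cn^{1/2}$. By Lemma~\ref{lem:path}(ii),
\[
\ip fY=\sum_{\lambda\in\Gamma}\Big(\eps_\lambda\ip{f_\emptyset}{\psi_\lambda}+\frac{1+\eps_\lambda}2\,c_0n^{-3/2}\ip{D_\varphi}\psi\Big).
\]
Given $\Gamma$, the summands are independent and of size $O(n^{-3/2})$. The sum has mean of modulus $\asymp n^{-1/2}$ and variance $O(n^{-2})$. Hence $|\ip fY|\ge n^{-1/2}/C$ with probability at least $3/4$.

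Atoms with $\|d_i\|_{(j)}=0$ are orthogonal to $Y$. We normalize the others to $\|d_i\|_{(j)}=1$ and put
\[
V_i=\sum_{\lambda\in\Gamma}|\ip{d_i}{\psi_\lambda}|^2\le1 .
\]
By Hoeffding's inequality and a union bound, with probability at least $3/4$ we have $|\ip{d_i}Y|^2\le CV_i\log M$ for all $i$.

Now let $i\notin I_\kappa$. Then $\kappa\ge|\Lambda_j|^{-1/2}$, and so $t\asymp\kappa^{-1/2}$. The variable $V_i$ is a sum of independent contributions from the blocks. Each is at most $t\kappa^2$, and $\E V_i\le t^{-3}$ by \eqref{eq:prob}. Both bounds are at most $v=C\kappa^{3/2}$. Since $e^x\le1+2x$ on $[0,1]$, we get $\E e^{V_i/v}\le e^2$. By Markov's inequality and a union bound, with probability at least $3/4$ we have $V_i\le C\kappa^{3/2}\log M$ for all $i\notin I_\kappa$.

Fix an outcome in all three events. If $\|f-\sum\alpha_id_i\|_2\le c_1/n$ with $c_1$ small enough, then
\[
\frac{n^{-1/2}}{C}\le\Big|\sum_i\alpha_i\ip{d_i}Y\Big|\le C\log M\,\Big(\sum_{i\in I_\kappa}|\alpha_i|+\kappa^{3/4}\sum_{i\notin I_\kappa}|\alpha_i|\Big),
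\]
where the sums run over the normalized atoms. This is the assertion. \qed

\section{Analysis of Frame Coefficients associated with Discs}\label{sec:discs}

We now prove Theorem~\ref{theo:discs}. Discs offer no independent signs. Instead we write a sum of shearlets as a superposition of thin annuli. The weights solve a wave equation, and they are small in $L^4$ if no single shearlet dominates the sum.

\subsection{Reduction to Band-Limited Generators}

Keep the index set $\Lambda_j$ fixed, and for any $g\in L^2(\R^2)$ put
\[
\mathcal N_j(g)^2=n^{-4}\sum_{\lambda\in\Lambda_j}\sum_i\min\big(|\ip{g_\lambda}{\sigma_i}|,\tau_j\big)^2 .
\]
The functional $\mathcal N_j$ is subadditive, and $\mathcal N_j(g)\le C\|g\|_2$ by the upper frame bound. It therefore suffices to prove $\mathcal N_j(g)\to0$ for a set of $g$ with dense span. We use the functions whose Fourier transform is smooth and compactly supported in one of the half-planes $\pm\xi_1>0$. Complex conjugation of $g$ and $\Sigma$ exchanges the two cases.

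So for the rest of this section we let $\psi$ denote a function with $\hat\psi$ smooth and supported in $[1/R,R]\times[-R,R]$, for some $R\ge1$. Constants may depend on $\psi$. In the variable $\omega$ defined by
\begin{equation}\label{eq:omega}
\xi=n^2\omega_1(1,k/n)+n\omega_2(0,1),
\end{equation}
we have $\hat\psi_\lambda(\xi)=n^{-3/2}\hat\psi(\omega)e^{-2\pi i\xi\cdot x_\lambda}$. Here $x_\lambda=(S_kA_{2^j})^{-1}cm$ is within $O(1/n)$ of $Q$. The spectrum of $\psi_\lambda$ lies in the set
\begin{equation}\label{eq:sector}
\xi_1>0,\qquad n^2/R\le|\xi|\le3Rn^2,\qquad|n\xi_2/\xi_1-k|\le R^2 .
\end{equation}

\subsection{A Reproducing Formula}

Put $h=(6Rn^2)^{-1}$ and $\mathcal A_r=\{r<|x|\le r+h\}$. Fix a nonzero $W\in C_c^\infty(r_0,2r_0)$ with $W\ge0$. For $s=|\xi|\in[n^2/R,3Rn^2]$ define
\[
\mathfrak m(s)=\int W(r)e^{2\pi irs}\,\hat\chi_{\mathcal A_r}(\xi)\,dr,\qquad
\hat\chi_{\mathcal A_r}(\xi)=\int_0^h2\pi(r+v)J_0\big(2\pi(r+v)s\big)\,dv .
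\]
We use the standard expansion \cite[Chapter VIII]{Ste93}
\[
J_0(z)=z^{-1/2}\big(e^{iz}a_+(z)+e^{-iz}a_-(z)\big),\qquad z\ge1,
\]
where $|a_\pm^{(l)}(z)|\le C_lz^{-l}$ and $a_\pm$ have nonzero limits at infinity. Integration by parts in $r$ shows that the contribution of $a_+$ to $\mathfrak m$ decays rapidly in $s$, together with all its derivatives. The contribution of $a_-$ is
\[
s^{-1/2}\int_0^he^{-2\pi ivs}\int W(r)\sqrt{2\pi(r+v)}\;a_-\big(2\pi(r+v)s\big)\,dr\,dv .
\]
As $j\to\infty$, the inner integral tends uniformly to a nonzero constant. Since $hs\le1/2$, it follows that $|\mathfrak m(s)|\asymp n^{-3}$. Differentiation gives $|\mathfrak m^{(l)}(s)|\le C_ln^{-3-2l}$. Hence $b=n^{-3}/\mathfrak m$ satisfies $|b^{(l)}(s)|\le C_ln^{-2l}$.

For a linear combination $g$ of the $\psi_\lambda$, $\lambda\in\Lambda_j$, put
\[
Ug(x,r)=\int e^{2\pi i(x\cdot\xi+r|\xi|)}\,b(|\xi|)\,\hat g(\xi)\,d\xi .
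\]
The Fourier transform of $\iint W(r)\,Ug(x,r)\,\chi_{x+\mathcal A_r}\,dx\,dr$ is $\mathfrak m\,b\,\hat g=n^{-3}\hat g$. So for every $\sigma\in L^2(\R^2)$,
\begin{equation}\label{eq:repro}
\ip g\sigma=n^3\iint W(r)\,Ug(x,r)\,\ip{\chi_{x+\mathcal A_r}}\sigma\,dx\,dr .
\end{equation}

Let $e_k$ be the unit vector in the direction $(1,k/n)$. By \eqref{eq:omega}, both $b(|\xi|)$ and
\[
|\xi|-e_k\cdot\xi=\frac{(e_k^\perp\cdot\xi/n)^2}{|\xi/n^2|+e_k\cdot\xi/n^2}
\]
have uniformly bounded derivatives of every order as functions of $\omega$ on the support of $\hat\psi$. Consequently, for $r\in[0,2r_0]$,
\begin{equation}\label{eq:packet}
U\psi_\lambda(x,r)=n^{3/2}\,\Psi_{j,k,r}\big(S_kA_{2^j}(x+re_k)-cm\big),
\end{equation}
where the functions $\Psi_{j,k,r}$ lie in a bounded subset of the Schwartz space.

\subsection{A Refined $L^4$ Estimate}

\begin{lemma}\label{lem:L4}
Let $g=\sum_{\lambda\in\Lambda_j}\alpha_\lambda\psi_\lambda$. Then $\|g\|_2\le C\|\alpha\|_2$ and $\|Ug(\cdot,r)\|_2\le C\|\alpha\|_2$. Moreover, for every $K\ge1$,
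\[
\|Ug\|_{L^4(\R^2\times[r_0,2r_0])}^4\le Cn^3\big(K^3\|\alpha\|_\infty^2+K^{-1}\|\alpha\|_2^2\big)\|\alpha\|_2^2 .
\]
\end{lemma}

\begin{proof}
Write $Ug=\sum_ku_k$, where $u_k$ collects the terms with shear $k$, and let $\alpha_k$ be their coefficients. By \eqref{eq:packet} and interpolation between $q=1$ and $q=\infty$,
\[
\|u_k(\cdot,r)\|_q\le Cn^{3/2-3/q}\|\alpha_k\|_q,\qquad r\in[0,2r_0].
\]
The sets \eqref{eq:sector} have bounded overlap in $k$, and $|b|\asymp1$. So the case $q=2$ gives the two $L^2$ bounds.

We may assume that $K$ is a power of two and $K\ge4R^2$. Expand $(Ug)^2=\sum_{k,k'}u_ku_{k'}$. Call $(k,k')$ \emph{near} if $k$ and $k'$ lie in equal or adjacent dyadic intervals of length $K$.

\smallskip\noindent\emph{Near pairs.} For fixed $r$, the spectrum of $u_ku_{k'}$ lies in $\{|n\xi_2/\xi_1-k|\le3K\}$. Each $\xi$ therefore belongs to at most $CK^2$ of these spectra. By Plancherel's theorem,
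\[
\Big\|\sum_{\text{near}}u_ku_{k'}\Big\|_2^2\le CK^2\sum_{\text{near}}\|u_ku_{k'}\|_2^2\le CK^3\sum_k\|u_k\|_4^4\le CK^3n^3\|\alpha\|_\infty^2\|\alpha\|_2^2 .
\]

\smallskip\noindent\emph{Other pairs.} Each remaining pair lies in exactly one product $I\times I'$ of dyadic intervals of a common length $l\ge K$ that are neither equal nor adjacent, but whose parents are equal or adjacent. Each $I$ has at most three partners $I'$. Put $u_I=\sum_{k\in I}u_k$ and $\vartheta=l/n$, and let $F$ and $F'$ be the Fourier transforms of $u_I(\cdot,0)$ and $u_{I'}(\cdot,0)$. By \eqref{eq:sector}, they are supported in sectors of angular width $O(\vartheta)$ that are separated by an angle $\ge\vartheta/C$.

Using polar coordinates $\rho e$ in the first factor, we have
\[
u_Iu_{I'}(x,r)=\int_{S^1}\iint e^{2\pi i(x\cdot(\rho e+\xi)+r(\rho+|\xi|))}\,\rho F(\rho e)F'(\xi)\,d\rho\,d\xi\,de .
\]
For fixed $e$, the map $(\rho,\xi)\mapsto(\rho e+\xi,\rho+|\xi|)$ has Jacobian of modulus
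\[
1-e\cdot\xi/|\xi|\ge\vartheta^2/C
\]
on the support of the integrand. It is injective there. Indeed, when $\rho e+\xi$ is held fixed, $\rho+|\xi|$ is a nondecreasing function of $\rho$, and its derivative is this same positive quantity at points of the support. By Plancherel's theorem, the inner double integral has $L^2(\R^3)$ norm at most
\[
C\vartheta^{-1}n\,\Big(\int|F(\rho e)|^2\rho\,d\rho\Big)^{1/2}\|F'\|_2 .
\]
Minkowski's inequality and the Cauchy--Schwarz inequality in $e$ now give
\[
\|u_Iu_{I'}\|_{L^2(\R^3)}\le Cn\vartheta^{-1/2}\|F\|_2\|F'\|_2\le Cn^{3/2}l^{-1/2}\|\alpha_I\|_2\|\alpha_{I'}\|_2,
\]
where $\alpha_I$ is the restriction of $\alpha$ to the shears in $I$. Summing over $I$, $I'$ and the dyadic $l\ge K$, we find that these pairs contribute at most $Cn^{3/2}K^{-1/2}\|\alpha\|_2^2$ to $\|(Ug)^2\|_2$. Together with the near pairs, this proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{theo:discs}}

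Write $\tau=\tau_j\le1$ and $a_{i\lambda}=\ip{\psi_\lambda}{\sigma_i}$. Choose $\alpha_{i\lambda}$ with
\[
|\alpha_{i\lambda}|=\min(|a_{i\lambda}|,\tau)\qquad\text{and}\qquad\alpha_{i\lambda}a_{i\lambda}\ge0,
\]
and put $g_i=\sum_\lambda\alpha_{i\lambda}\psi_\lambda$. We have to show that $X=\sum_{i,\lambda}|\alpha_{i\lambda}|^2$ is $o(n^4)$.

The upper frame bound gives $X\le Cn^4$. The first bound in Lemma~\ref{lem:L4} gives, by duality, $\sum_\lambda|\alpha_{i\lambda}|^2\le C$ for each $i$. Hence the lemma with $K=\tau^{-1/2}$ yields
\begin{equation}\label{eq:sums}
\sum_i\|Ug_i\|_2^2\le Cn^4,\qquad\sum_i\|Ug_i\|_4^4\le Cn^7\tau^{1/2},
\end{equation}
with norms taken over $\R^2\times[r_0,2r_0]$. Put $F_i(x,r)=\ip{\chi_{x+\mathcal A_r}}{\sigma_i}$, so that $\sum_i|F_i|^2\le|\mathcal A_r|\le Cn^{-2}$. By \eqref{eq:repro},
\begin{equation}\label{eq:X}
X\le\sum_i\ip{g_i}{\sigma_i}\le Cn^3\int_{r_0}^{2r_0}\!\!\int_{\R^2}\sum_i|Ug_i|\,|F_i|\,dx\,dr .
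\end{equation}

Suppose first that $x$ is at distance more than $3r_0$ from $Q$. Since $|S_kA_{2^j}v|\ge n|v|/C$ for all $v$, \eqref{eq:packet} gives $|U\psi_\lambda(x,r)|\le Cn^{-10}(1+|x|)^{-3}$. By the Cauchy--Schwarz inequality in $\lambda$ and in $i$, these $x$ contribute $O(1)$ to \eqref{eq:X}.

For the remaining $x$, the function $\chi_{x+\mathcal A_r}$ is a difference of two elements of $\mathcal D$. Let $1\le L\le n$, and let $H=H(x,r)$ index the $2\lceil nL\rceil$ largest of the $|F_i|$, with ties broken by the index. H\"older's inequality and the hypothesis give
\[
\sum_{i\in H}|F_i|^{4/3}\le CL^{1/3}n^{-1},\qquad\sum_{i\notin H}|F_i|^2\le Cn^{-2}L^{-2}j^\beta .
\]
In \eqref{eq:X} we pair the first bound with the $L^4$ estimate in \eqref{eq:sums}, and the second with the $L^2$ estimate. The region of integration is now bounded, so we obtain
\[
X\le Cn^4\big(L^{1/4}\tau^{1/8}+L^{-1}j^{\beta/2}\big)+C .
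\]
Choose $L=j^{\beta/2}\min\big(j,(\tau_jj^\beta)^{-1/4}\big)$. Both terms in the bracket then tend to zero. \qed

\section{Consequences and Sharpness}\label{sec:cons}

We return to the compactly supported shearlets of both kinds.

\subsection{Proof of Corollary \ref{coro:main}}\label{subsec:coro}

(i) Let $G'$ contain the entries of $G_j$ of modulus greater than $K^{-1/2}$, and let $G''=G_j-G'$. The rows and columns of $G_j$ are bounded in $\ell^2$. So each row and column of $G'$ has at most $CK$ nonzero entries and $\ell^1$ norm at most $CK^{1/2}$. By Theorem~\ref{theo:main}, $\|G''\|_{HS}^2\le CK^{-1/2}j^\gamma2^{2j}$.

(ii) Apply (i) with $K=j^{2\gamma+2}$. The rows outside $I_j$ belong entirely to $G''$, which gives the statement on their energy. The remaining rows carry energy at least $2^{2j}/C$, and each carries at most $C$. So $|I_j|\ge2^{2j}/C$.

Let $P$ have sides $a\le b$. The shearlet $\psi_\lambda$ is bounded by $C2^{3j/4}$ and supported in a rectangle with sides $a'\asymp2^{-j}$ and $b'\asymp2^{-j/2}$. The two rectangles intersect in a set of area at most $C\min(a,a')\min(b,b')$. Therefore
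\[
|\ip{\psi_\lambda}{\sigma_i}|^2\le C\cdot\frac{\min(a,a')}{\max(a,a')}\cdot\frac{\min(b,b')}{\max(b,b')},
\]
which proves the last statement.

(iii) Decompose $G=G'+G''$ as in (i), taking adjoints if necessary. Schur's test gives $\|G'\|\le CK^{1/2}$. Let $x_N$ consist of the $N$ largest entries of $x$. In the decomposition
\[
Gx=G'x_N+G'(x-x_N)+G''x,
\]
the first term has at most $CKN$ nonzero entries, and the second has squared norm at most $CK\tail_N(x)$. Applying the hypothesis to each row of $G''$ gives $\E\|G''x\|_2^2\le2^{-2j}\|G''\|_{HS}^2\le Cj^\gamma K^{-1/2}$. \qed

\medskip

We also verify the remark made after the corollary. Let $\|g\|_2=1$, with $\hat g$ supported in $2^j\le|\xi|\le2^{j+1}$. Let $\tilde g=a\,g(aO(\cdot-z))$, where $a\in[1,2]$, the rotation $O$, and $z\in Q$ are independent and uniform. Averaging over $z$ and using Plancherel's theorem gives
\[
\E|\ip{\tilde g}v|^2\le C\int\E|\hat{\tilde g}(\xi)|^2\,|\hat v(\xi)|^2\,d\xi .
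\]
Averaging over $a$ and $O$ gives $\E|\hat{\tilde g}(\xi)|^2\le C2^{-2j}$. Hence the image of $\tilde g$ under any bounded coefficient map satisfies the hypothesis of (iii), up to a constant.

\subsection{Proof of Proposition \ref{prop:sharp}}

We use the result of \cite{KL11} that the shearlet frame satisfies Definition~\ref{def:opt} for $\cE^2(\nu)$ with $\beta=3$. For $f\in\cE^2(\nu)$ let $x=(\ip f{\psi_\lambda})_{\lambda\in\Lambda_j}$. Its entries are $O(n^{-3/2})$, and its $N$th largest entry is $O(N^{-3/2}(\log2N)^{3/2})$. Thus
\begin{equation}\label{eq:x}
\|x\|_1\le Cn^{-1/2}j^{3/2},\qquad\|x\|_2^2\le Cn^{-2}j^{3/2}.
\end{equation}

Put $P=|\Lambda_j|\asymp n^4$. Let $E=(\eps_{i\lambda})$ be a $2^j\times P$ matrix of independent random signs, and define
\[
\sigma_{j,i}=j^{-2}P^{-1/2}\sum_{\lambda\in\Lambda_j}\eps_{i\lambda}\psi_\lambda,\qquad1\le i\le2^j .
\]
By Hoeffding's inequality, the following holds with probability tending to $1$: distinct columns of $E$ have inner products $O(n\sqrt j)$, and distinct rows have inner products $O(n^2\sqrt j)$.

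Next consider $S=\sum_{i,\lambda}|\ip{\psi_\lambda}{\sigma_{j,i}}|^q$, and put $S_0=2^jP^{1-q/2}j^{-2q}$. Khintchine's inequality gives $\E S\ge S_0/C$. H\"older's inequality and the Bessel bound for the shearlets give $S\le CS_0$ for every choice of signs. Hence $S\ge S_0/C$ with probability bounded away from zero. For each large $j$ we fix signs with all of these properties, and we let $\Sigma$ be the shearlet frame together with all the $\sigma_{j,i}$.

The bound on the rows gives $\|E\|^2\le CP\sqrt j$. So the new elements of scale $j$ have Bessel bound $O(j^{-7/2})$. This is summable, and therefore $\Sigma$ is a frame. The bound on the columns and \eqref{eq:x} give
\[
\sum_i|\ip f{\sigma_{j,i}}|^2=\frac{\|Ex\|_2^2}{j^4P}\le\frac{n^2\|x\|_2^2+Cn\sqrt j\,\|x\|_1^2}{j^4P}\le C2^{-2j}.
\]
There are fewer than $2^{J+1}$ new elements of scale at most $J$. The tail of the new coefficients is thus $O(N^{-2})$, and $\Sigma$ is optimally sparse.

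Finally, $S/P\ge2^{(1-q)j}/(Cj^2)$, which is the first inequality. Some $i$ satisfies
\[
\sum_\lambda|\ip{\psi_\lambda}{\sigma_{j,i}}|^q\ge P^{1-q/2}j^{-2q}/C .
\]
For this $i$, H\"older's inequality gives $\sum_\lambda|\ip{\psi_\lambda}{\sigma_{j,i}}|\ge P^{1/2}/(Cj^2)$, which is the second. \qed

\end{document}
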